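\documentclass[12pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\boldC}{{\mathbf C}}
\newcommand{\boldD}{{\mathbf D}}
\newcommand{\boldS}{{\mathbf S}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sqm}{\operatorname{sq}_-}
\newcommand{\sqp}{\operatorname{sq}_+}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[The indefinite Carath\'eodory-Fej\'er problem]
{A Note on Null Vectors and the \\
Indefinite Carath\'eodory-Fej\'er Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Null vectors of the Pick matrix are used to give a short proof of the
theorem of Alpay, Constantinescu, Dijksma, and Rovnyak on the scalar
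Carath\'eodory-Fej\'er problem in generalized Schur classes.  All
degenerate cases are included.  The argument needs only finite
matrices and polynomials, and every solution that it constructs is
written down as a rational function.  The corresponding theorem for
the indefinite trigonometric moment problem is recovered as a
corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $S(z)$ be a complex-valued function, holomorphic on a region
$\Omega$ which contains the origin and lies in the unit disk $\boldD$,
and put
\begin{equation}\label{E:kernel}
  K_S(w,z)=\frac{1-S(z)\overline{S(w)}}{1-z\bar w}.
\end{equation}
The suprema of the numbers of negative and of positive eigenvalues of
the matrices $(K_S(w_j,w_i))$, taken over finite sets of points of
$\Omega$, are denoted by $\sqm K_S$ and $\sqp K_S$.  The function
belongs to the {\bf generalized Schur class} $\boldS_\nu$ if
$\sqm K_S=\nu$.  The subclass $\boldS_{\nu,\pi}$ consists of the
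functions meromorphic in $\boldD$ with $\sqm K_S=\nu$ and
$\sqp K_S=\pi$.  Functions that agree near the origin are identified.

Alpay, Constantinescu, Dijksma, and Rovnyak
\cite[Theorem~3.7]{ADCR} determined which of these classes contain a
function with $n$ prescribed initial Taylor coefficients, and when the
function is unique.  If the Pick matrix of the data has $\nu_0$
negative, $\pi_0$ positive, and $d$ zero eigenvalues, then there are
infinitely many solutions for each pair in the quadrant
$\nu\ge\nu_0+d$, $\pi\ge\pi_0+d$.  Outside the quadrant there is at
most one solution in all.  For instance, the data $1,0,\dots,0$ have
Pick matrix zero.  They are interpolated by the constant $1$, but
every other solution has at least $n$ negative squares.

The proof in \cite{ADCR} passes to a trigonometric moment problem,
which is analyzed case by case with thirteen propositions on Hermitian
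Toeplitz matrices taken from Iokhvidov \cite{Io}.  The return from
sequences to functions uses a Naimark dilation in a Pontryagin space
and a theorem of Kre{\u\i}n and Langer \cite{KL}.  Neighboring
problems have been treated in other ways.  The degenerate
Nevanlinna-Pick problem was solved by Woracek \cite{Wo}; see also
Bolotnikov \cite{Bo2}.  Agler, Ball, and McCarthy \cite{ABM} prove an
existence theorem for distinct nodes by extending an indefinite
isometry.  Bolotnikov \cite{Bo1} parametrizes the solutions of
nondegenerate problems with multiple nodes by means of a $J$-unitary
matrix function.  Derkach, Hassi, and de Snoo \cite{DHS} treat
degenerate power moment problems by the Schur-Chebyshev algorithm.

The proof below relies on none of these results.  It rests on one
property of a null vector $f$ of the Pick matrix $I-TT^*$, read as a
polynomial.  If $g=T^*f$ does not vanish at the origin, then $f/g$ is
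an interpolating function.  If it does vanish there, then the relation
between $f$ and $g$ can be divided by $z$.  Applied to a null vector
of least degree, this alternative gives the exceptional solution, its
uniqueness, the gap between it and the quadrant, and the reduction of
singular data to nonsingular data.  Since the solutions obtained are
rational, no question of convergence or analytic continuation arises.

Several ingredients are old.  The use of a quotient of singular
vectors as a unimodular interpolant goes back to Takagi \cite{Ta} and
to Adamjan, Arov, and Kre{\u\i}n \cite{AAK}.  The plan of adding one
coefficient at a time is that of \cite{Io} and \cite{ADCR}.  A
dependence of least degree among the columns plays a similar role in
the work of Curto and Fialkow \cite{CF} on positive moment problems.

Section~\ref{S:null} contains four lemmas, and the theorem is deduced
from them in Section~\ref{S:main}.  In Section~\ref{S:moment} we
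obtain the result on moments, \cite[Theorem~3.6]{ADCR}, as a
consequence.  The factorization criteria in \cite[Section~2]{ADCR} are
a separate topic and are not considered here.

\section{Null vectors and one-step extensions}\label{S:null}

For a Hermitian matrix $A$, let $\nu(A)$ and $\pi(A)$ count its
negative and positive eigenvalues with multiplicity.  We identify
$\boldC^m$ with the space of polynomials of degree less than $m$.
Thus $\boldC^m\subset\boldC^{m+1}$, and the Euclidean inner product is
that of $L^2$ on the unit circle.

Let $S=a_0+a_1z+\cdots$ be a formal power series.  Put $a_j=0$ for
$j<0$ and
\begin{equation}\label{E:pick}
  T_m=(a_{i-j})_{i,j=0}^{m-1},\qquad P_m=I_m-T_mT_m^*.
\end{equation}
The {\bf Pick matrix} $P_m$ depends only on $a_0,\dots,a_{m-1}$ and is
the upper left block of $P_{m+1}$.  The empty matrix $P_0$ is regarded
as invertible.

The matrix $T_m$ acts as multiplication by $S$ modulo $z^m$.  Its
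adjoint is the restriction to $\boldC^m$ of the operator
$T^*=\sum_j\bar a_jL^j$ on polynomials, where $Lf=(f-f(0))/z$.  This
operator does not raise degrees.  For a polynomial $f$, define a
formal series $Pf$ by
\[
  Pf=f-Sg,\qquad g=T^*f .
\]
Then
\begin{equation}\label{E:null}
  \ker P_m=\{f\in\boldC^m: Pf=\oh(z^m)\}.
\end{equation}
Moreover, for $f\in\ker P_m$,
\begin{equation}\label{E:divide}
  g(0)=0\quad\Longrightarrow\quad
  f(0)=0\ \text{ and }\ P(f/z)=(Pf)/z.
\end{equation}
Indeed, $f(0)=a_0g(0)$, and $T^*(f/z)=g/z$ because $T^*$ commutes with
$L$.

The first two lemmas are standard, and we include their proofs.

\begin{lemma}\label{L:inertia}
Let $A$ be an upper left block of a Hermitian matrix $B$.  If $N$ is a
$k$-dimensional subspace of $\ker A$ with $N\cap\ker B=\{0\}$, then
\[
  \nu(B)\ge\nu(A)+k\qquad\text{and}\qquad\pi(B)\ge\pi(A)+k.
\]
\end{lemma}

\begin{proof}
Let $E$ be the sum of $N$ and the eigenspaces of $A$ for negative
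eigenvalues.  Let $E'$ be the sum of the eigenspaces of $B$ for
nonnegative eigenvalues.  If $h\in E\cap E'$, then
$0\le\ip{Bh}{h}=\ip{Ah}{h}\le0$.  This forces $h\in\ker B$ and
$h\in N$, so $h=0$.  Hence
$\nu(A)+k=\dim E\le\operatorname{codim}E'=\nu(B)$.  For the second
inequality, change the signs of $A$ and $B$.
\end{proof}

\begin{lemma}\label{L:squares}
If $S(z)$ is holomorphic at the origin, then $\nu(P_m)\le\sqm K_S$ and
$\pi(P_m)\le\sqp K_S$ for every $m$.
\end{lemma}

\begin{proof}
The coefficient of $z^i\bar w^j$ in \eqref{E:kernel} is
$\delta_{ij}-\sum_{k\ge0}a_{i-k}\bar a_{j-k}$, which for $i,j<m$ is
the $(i,j)$ entry of $P_m$.  For small $t>0$, let
$G_t=(K_S(jt,it))_{i,j=0}^{m-1}$.  Let $X_t$ be the matrix whose $i$th
row forms the divided difference at $0,t,\dots,it$.  Divided
differences of a function holomorphic in $(z,\bar w)$ tend to its
Taylor coefficients, so $X_tG_tX_t^*\to P_m$ as $t\to0$.  By
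continuity of eigenvalues, $\nu(P_m)\le\nu(G_t)$ and
$\pi(P_m)\le\pi(G_t)$ for small $t$.
\end{proof}

We now pass from null vectors to functions.  The series $S$ need not
converge.

\begin{lemma}\label{L:quotient}
Let $f$ be a nonzero element of $\ker P_m$ of degree $r$, and put
$g=T^*f$.
\begin{enumerate}
\item[(1)] If $g(0)\ne0$, then the rational function $R=f/g$ satisfies
$R=S+\oh(z^m)$ and $\sqm K_R+\sqp K_R\le r$.
\item[(2)] If $P_r$ is invertible, then $g(0)\neq0$ and
$R\in\boldS_{\nu(P_r),\pi(P_r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from \eqref{E:null}.  Let $Z$ be
multiplication by $z$ modulo $z^m$.  Since $f=T_mg$ and $Z$ commutes
with $T_m$, for every $k\ge0$ we have
\[
  \ip{z^kf}{f}=\ip{Z^kT_mg}{f}=\ip{Z^kg}{T_m^*f}=\ip{z^kg}{g}.
\]
So the real functions $|f|^2$ and $|g|^2$ have the same Fourier
coefficients, and $|f|=|g|$ on the unit circle.

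Write $R=p/q$ in lowest terms.  Then
$q(z)\overline{q(w)}-p(z)\overline{p(w)}$ is a polynomial of degree at
most $r$ in each of $z$ and $\bar w$.  It vanishes at $\bar w=1/z$ for
$|z|=1$, hence for all $z\ne0$, and so it is divisible by $1-z\bar w$.
Therefore
\[
  K_R(w,z)=\sum_{i,j=0}^{r-1}b_{ij}\,
  \frac{z^i}{q(z)}\,\frac{\bar w^j}{\overline{q(w)}}
\]
for some constants $b_{ij}$, and every matrix $(K_R(w_j,w_i))$ has
rank at most $r$.  The two suprema $\sqm K_R$ and $\sqp K_R$ are
attained on a common finite set, so their sum is at most $r$.

(2) Suppose that $g(0)=0$.  By \eqref{E:divide}, $f/z$ is a nonzero
element of $\boldC^r$ with $P(f/z)=\oh(z^{m-1})$.  As $m-1\ge r$, it
lies in $\ker P_r$, a contradiction.  Thus (1) applies, and $R$ has
the same matrix $P_r$ as $S$.  By Lemma~\ref{L:squares},
$\nu(P_r)\le\sqm K_R$ and $\pi(P_r)\le\sqp K_R$.  The left sides add
up to $r$, so by (1) both inequalities are equalities.
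\end{proof}

The next lemma takes the place of the extension theory in \cite{Io}.
The determinant argument in part (2) is adapted from the one given
for Hermitian Toeplitz matrices in \cite[\S13]{Io}.

\begin{lemma}\label{L:step}
Fix $a_0,\dots,a_{m-1}$, where $m\ge1$, and let $x=a_m$ vary.
\begin{enumerate}
\item[(1)] If $P_m$ is singular, then for all but at most one $x$,
\[
  \nu(P_{m+1})=\nu(P_m)+1\qquad\text{and}\qquad
  \pi(P_{m+1})=\pi(P_m)+1.
\]
\item[(2)] If $P_m$ is invertible, then $P_{m+1}$ is singular for
infinitely many $x$.  One can also choose $x$ so as to raise either
one of the numbers $\nu$, $\pi$ by $1$ and leave the other unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a nonzero $f\in\ker P_m$ of least degree, and put $g=T^*f$.
Neither polynomial depends on $x$.  The coefficient of $z^m$ in $Pf$
is $c-xg(0)$, with $c$ independent of $x$.  If $g(0)\ne0$, it vanishes
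for exactly one $x$.  If $g(0)=0$, it never vanishes, since otherwise
\eqref{E:divide} would put $f/z$ in $\ker P_m$.  So
$f\notin\ker P_{m+1}$ for all but at most one $x$.  For these $x$,
Lemma~\ref{L:inertia} with $N=\boldC f$ shows that $\nu$ and $\pi$
both increase.  By interlacing, neither increases by more than $1$.

(2) Put $D=\det P_m\neq0$.  The matrix
\[
  H(x)=\begin{pmatrix} I_{m+1}&T_{m+1}^*\\ T_{m+1}&I_{m+1}\end{pmatrix}
\]
contains $x$ only in its lower left corner and $\bar x$ only in its
upper right corner.  Thus
\[
  \det P_{m+1}=\det H(x)=\gamma+\beta x+\bar\beta\bar x-\alpha|x|^2,
\]
where $\gamma=\det H(0)$, $\beta$ is the cofactor of the lower left
entry of $H(0)$, and $\alpha$ is the real minor obtained by deleting
the first and last rows and columns.

Deleting just the first row and column of $H(0)$ replaces $T_{m+1}$ by
$\binom{0}{T_m}$.  Deleting just the last row and column replaces it
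by $(T_m\ \ 0)$.  Both of these minors are therefore equal to $D$.
Sylvester's determinant identity says that a determinant times its
central minor equals the product of the cofactors of the two diagonal
corners minus the product of the cofactors of the other two corners.
Here it reads
\[
  \gamma\alpha=D^2-|\beta|^2 .
\]
If $\alpha\ne0$, it follows that
$\alpha\det P_{m+1}=D^2-|\alpha x-\bar\beta|^2$.  If $\alpha=0$, then
$\beta\ne0$ and $\det P_{m+1}=\gamma+2\operatorname{Re}\beta x$.  In
either case $\det P_{m+1}$ vanishes on a circle or a line and takes
both signs.  This proves (2), because $P_{m+1}$ is congruent to
$P_m\oplus(D^{-1}\det P_{m+1})$.
\end{proof}

\section{The coefficient problem}\label{S:main}

\begin{problem}[Carath\'eodory-Fej\'er problem]
Given complex numbers $a_0,\dots,a_{n-1}$, where $n\geq1$, call $S(z)$
a solution if it is holomorphic at the origin and its Taylor series
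begins with $a_0+\cdots+a_{n-1}z^{n-1}$.  Find the classes
$\boldS_\nu$ and $\boldS_{\nu,\pi}$ that contain solutions.
\end{problem}

\begin{theorem}[Alpay, Constantinescu, Dijksma, and Rovnyak]
\label{T:main}
Form $P_n=I_n-T_nT_n^*$ from the data, and put
\[
  \nu_0=\nu(P_n),\quad \pi_0=\pi(P_n),\quad
  \rho=\rank P_n,\quad d=\dim\ker P_n .
\]
\begin{enumerate}
\item[(A)] Whenever $\nu\ge\nu_0+d$ and $\pi\ge\pi_0+d$, the class
$\boldS_{\nu,\pi}$ contains infinitely many rational solutions.
\item[(B)] Suppose that $d>0$ and $P_\rho$ is invertible.  Then
$\ker P_n$ contains exactly one monic polynomial $f_0$ of degree
$\rho$, and $S_0=f_0/(T_n^*f_0)$ is a solution in
$\boldS_{\nu_0,\pi_0}$.
\item[(C)] With the single exception of $S_0$ in the situation
of {\rm(B)}, every solution $S$ satisfies
\[
  \sqm K_S\ge\nu_0+d\qquad\text{and}\qquad\sqp K_S\ge\pi_0+d.
\]
\end{enumerate}
\end{theorem}

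This contains all eight assertions (a$'$)--(h$'$) of
\cite[Theorem~3.7]{ADCR}.  The existence statements (a$'$), (b$'$),
(e$'$), and (h$'$) are instances of (A).  When $d>0$ and $P_\rho$ is
invertible, (B) and (C) show that $S_0$ is the only solution in
$\boldS_{\nu_0}$, and that no solution has $\nu_0<\sqm K_S<\nu_0+d$ or
$\pi_0<\sqp K_S<\pi_0+d$.  These are (c$'$) and (d$'$).  When $d>0$
and $P_\rho$ is singular, (C) excludes both $\sqm K_S<\nu_0+d$ and
$\sqp K_S<\pi_0+d$, which gives (f$'$) and (g$'$).

\begin{proof}
(A) Each application of Lemma~\ref{L:step}(1) lowers the nullity of
the Pick matrix by $1$.  After $d$ applications we have an invertible
matrix $P_{n+d}$ with $\nu_0+d$ negative and $\pi_0+d$ positive
eigenvalues.  By Lemma~\ref{L:step}(2), we can continue to an
invertible matrix $P_r$, $r=\nu+\pi$, with $\nu$ negative and $\pi$
positive eigenvalues.  By the same lemma, infinitely many choices of
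$a_r$ then make $P_{r+1}$ singular.  For each such choice, a nonzero
null vector of $P_{r+1}$ has degree $r$, because $P_r$ is invertible.
Lemma~\ref{L:quotient} turns it into a rational function in
$\boldS_{\nu,\pi}$ with initial coefficients $a_0,\dots,a_r$.
Different values of $a_r$ give different solutions.

(B) The space $\ker P_n$ has dimension $n-\rho$, and its intersection
with $\boldC^\rho$ lies in $\ker P_\rho=\{0\}$.  Hence
$\boldC^n=\boldC^\rho\dotplus\ker P_n$.  Decomposing $z^\rho$ gives
the existence and uniqueness of $f_0$.  The same direct sum shows that
$P_n$ is congruent to $P_\rho\oplus0$, so $\nu(P_\rho)=\nu_0$ and
$\pi(P_\rho)=\pi_0$.  Now apply Lemma~\ref{L:quotient}.

(C) Let $S$ be any formal power series that extends the data.  By
\eqref{E:null}, the spaces
\[
  \ker P_n\cap\ker P_m=\{f\in\boldC^n:Pf=\oh(z^m)\},\qquad m\ge n,
\]
decrease as $m$ grows.  Since they are finite dimensional, we can fix
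$m\ge n$ for which this space is
\[
  W=\{f\in\boldC^n:Pf=0\}.
\]

\noindent Case (i): $W=\{0\}$.

Lemma~\ref{L:inertia} with $N=\ker P_n$ gives
\begin{equation}\label{E:gap}
  \nu(P_m)\ge\nu_0+d\qquad\text{and}\qquad\pi(P_m)\ge\pi_0+d.
\end{equation}
If $S$ is the Taylor series of a solution, the inequalities in (C)
follow by Lemma~\ref{L:squares}.

\noindent Case (ii): $W\ne\{0\}$.

Let $f$ be a monic element of $W$ of least degree $r$, and put
$g=T^*f$.  Then $g(0)\ne0$, since otherwise $f/z\in W$ by
\eqref{E:divide}.  The equation $Pf=0$ says that $S$ is the Taylor
series of $f/g$.  Hence $\rank P_m\le r$ by Lemmas~\ref{L:quotient}(1)
and~\ref{L:squares}.

On the other hand, $\boldC^r\cap\ker P_m=\boldC^r\cap W=\{0\}$ by the
choice of $r$.  Counting dimensions, we get $\rank P_m=r$ and
$\boldC^m=\boldC^r\dotplus\ker P_m$.  Thus $P_m$ is congruent to
$P_r\oplus0$, and $P_r$ is invertible.  As $r<n\le m$,
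\[
  r=\rank P_r\le\rank P_n\le\rank P_m=r.
\]
So $\rho=r<n$ and the hypotheses of (B) hold.  By the uniqueness in
(B), $f=f_0$, and therefore $S=S_0$.
\end{proof}

\section{A remark on the trigonometric moment problem}\label{S:moment}

In \cite{ADCR}, Theorem~\ref{T:main} is derived from a result on
moments.  A Cayley transform allows the order to be reversed.  For a
sequence $c_0=\bar c_0,c_1,c_2,\dots$, put $c_{-j}=\bar c_j$ and
$M_m=(c_{i-j})_{i,j=0}^m$, and regard $M_{-1}$ as invertible.  The
{\bf type} of the sequence is the pair
$(\lim\nu(M_m),\lim\pi(M_m))$, whose entries may be infinite.  The
following statement contains \cite[Theorem~3.6]{ADCR}.

\begin{corollary}
Let $c_0=\bar c_0,c_1,\dots,c_{n-1}$ be given.  Suppose that $M_{n-1}$
has $\nu_0$ negative, $\pi_0$ positive, and $d$ zero eigenvalues, and
put $\rho=n-d$.  There are infinitely many extensions of each finite
type $(\nu,\pi)$ with
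\[
  \nu\ge\nu_0+d\qquad\text{and}\qquad\pi\ge\pi_0+d.
\]
An extension whose type violates one of these inequalities exists if
and only if $d>0$ and $M_{\rho-1}$ is invertible.  It is then unique,
and its type is $(\nu_0,\pi_0)$.
\end{corollary}

\begin{proof}
Define formal power series by
\[
  F=\tfrac12c_0+\sqrt{-1}+\sum_{j\ge1}c_jz^j,\qquad
  S=\frac{F-1}{F+1}=\sum_{j\ge0}a_jz^j.
\]
The imaginary constant ensures that $F(0)\ne-1$.  Since $a_0\ne1$ and
$F=(1+S)/(1-S)$, the extensions of $c_0,\dots,c_{n-1}$ correspond
bijectively to the formal series extending $a_0,\dots,a_{n-1}$.  Let
$F_m$ be the matrix of multiplication by $F$ modulo $z^m$.  Then
$I_m+F_m$ is invertible, $(I_m+F_m)T_m=F_m-I_m$, and
\[
  (I_m+F_m)P_m(I_m+F_m)^*=2(F_m+F_m^*)=2M_{m-1}.
\]
So $P_m$ and $M_{m-1}$ are congruent for every $m$.

For a function $R$ obtained from Lemma~\ref{L:quotient}(2), every Pick
matrix of order at least $r$ has exactly $\nu(P_r)$ negative and
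$\pi(P_r)$ positive eigenvalues, by interlacing and
Lemma~\ref{L:squares}.  The solutions constructed in (A) and (B)
therefore give extensions of the stated types.  The proof of (C) was
carried out for formal series, and it shows that every series other
than $S_0$ satisfies \eqref{E:gap} for large $m$.
\end{proof}

\noindent 2020 Mathematics Subject Classification:
Primary 30E05, 47A57; Secondary 15B05, 42A70.

\end{document}
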